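\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}

\begin{document}

\title[H\"older continuity of the temperature]{H\"older Continuity of the Temperature in Heat-Conducting Fluids without Pointwise Bounds}
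\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional compressible Navier--Stokes--Fourier system with radiation pressure. Chaudhuri, Mucha, Piasecki and Yang proved that the temperature of an admissible weak solution is H\"older continuous if the solution is renormalized, its density is locally bounded, and its temperature is bounded away from zero. We remove all three assumptions and enlarge the admissible class. The H\"older exponent depends only on the heat conductivity and on the integrability exponent of the velocity gradient. The proof compares the temperature at one point and at several times. It allows arbitrary vacuum sets and requires no doubling property of the density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the interior regularity of the temperature of a viscous, compressible, heat-conducting gas whose equation of state has a radiative part. The heat capacity of such a gas per unit volume is $c_v\rho+4\theta^3$. It vanishes in a cold vacuum and is unbounded where mass concentrates, so the temperature equation may fail to be uniformly parabolic in both directions. We show that neither failure prevents H\"older continuity.

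Let $\Omega\subset\RR^3$ be open and $Q=(0,T)\times\Omega$. The density $\rho$, the velocity $u$ and the temperature $\theta$ satisfy
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{mass}\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb S,\label{mom}\\
&\partial_tE+\dv(Eu)-\dv(\kappa(\theta)\nabla\theta)
=\mathbb S:\nabla u-(\rho\theta+\tfrac13\theta^4)\dv u=:f.\label{heat}
\end{align}
The following constitutive assumptions include those of the main theorem of \cite{CMPY}.
\begin{itemize}[leftmargin=*]
\item \textbf{Pressure and thermal energy.} For some $\gamma>1$ and $c_v>0$,
\[
P=\rho^\gamma+\rho\theta+\tfrac13\theta^4,\qquad E=c_v\rho\theta+\theta^4.
\]
\item \textbf{Viscosity.} With $Du=\frac12(\nabla u+\nabla^Tu)$ and Borel functions $\mu,\eta$,
\[
\mathbb S=\mu(\theta)\big(Du-\tfrac13(\dv u)\mathbb I\big)+\eta(\theta)(\dv u)\mathbb I,
\qquad 0\le\mu(\theta),\eta(\theta)\le\overline\mu(1+\theta).
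\]
\item \textbf{Heat conductivity.} The function $\kappa$ is Borel, and for some $\underline\kappa,\overline\kappa>0$,
\[
\underline\kappa(1+\theta^3)\le\kappa(\theta)\le\overline\kappa(1+\theta^3).
\]
\end{itemize}
We read the conduction term as $\Delta v$, where $v=\int_0^\theta\kappa$ is the Kirchhoff transform. The subscript ``loc'' refers to cylinders $(T_0,T)\times B$ with $T_0>0$ and $B\Subset\Omega$ a ball. In particular, local statements hold up to the final time.

\begin{definition}[Local admissible solution]\label{def:sol}
Let $\frac52<p<\infty$. A \emph{local admissible solution} is a distributional solution of \eqref{mass}--\eqref{heat} in $Q$ with $\rho,\theta\ge0$ and
\[
\rho\in L^3_\loc\cap L^\gamma_\loc,\qquad\theta\in L^8_\loc,\qquad u\in L^\infty_\loc,\qquad
\nabla u\in(L^\infty_tL^3_x)_\loc\cap L^{2p}_\loc.
\]
\end{definition}

The admissible weak solutions of Chaudhuri, Mucha, Piasecki and Yang \cite[Definition 1.1]{CMPY} belong to this class. Indeed, they satisfy $\rho\in L^q$ and $u\in L^\infty_tW^{1,q}_x$ for some $q>3$, as well as $\nabla u\in L^{2p}$ and $\theta^{5/2}\in L^\infty_tL^2_x\cap L^2_tH^1_x$. The last condition gives $\theta\in L^{25/3}_\loc$. Theorem 1.1 of \cite{CMPY} proves that $\theta$ is H\"older continuous under three further hypotheses:
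\begin{enumerate}[label=(H\arabic*)]
\item the solution satisfies a renormalized thermal energy inequality;
\item $\rho\in L^\infty_\loc$;
\item $\theta$ is bounded below by a positive constant.
\end{enumerate}
The exponent obtained there depends on the bounds in (H2) and (H3). Our main result needs none of these hypotheses.

\begin{theorem}[H\"older regularity of the temperature]\label{thm:main}
There is $\alpha\in(0,1)$, depending only on $p,\underline\kappa,\overline\kappa$, such that every local admissible solution satisfies, after a change on a null set,
\[
\theta\in C^{\frac\alpha2,\alpha}_\loc((0,T]\times\Omega).
\]
That is, for each compact $\mathcal K\subset(0,T]\times\Omega$ there is $C_{\mathcal K}$ with
\[
|\theta(t,x)-\theta(s,y)|\le C_{\mathcal K}\big(|x-y|^\alpha+|t-s|^{\alpha/2}\big),\qquad(t,x),(s,y)\in\mathcal K.
\]
Moreover, the solution satisfies the renormalized thermal energy equation \eqref{renorm}.
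\end{theorem}

\begin{remark}
The last assertion shows that \textup{(H1)} always holds, with equality. This answers the question in \cite[Remark 2.1]{CMPY}. Hypotheses \textup{(H2)} and \textup{(H3)} are neither proved nor used here. The theorem is still conditional: we do not prove that solutions with the integrability of Definition \ref{def:sol} exist for large data.
\end{remark}

The momentum equation serves only to improve the integrability of $\rho$. The rest of the proof concerns the system
\begin{equation}\label{sys}
\partial_t\rho+\dv(\rho u)=0,\qquad\partial_tE+\dv(Eu)-\Delta v=f,\qquad E=\rho\,a(v)+b(v),
\end{equation}
for which we prove the following.

\begin{theorem}[Rough heat capacity]\label{thm:scalar}
Let $J=(T_0,T)$, let $B\subset\RR^3$ be a ball, and let $\frac52<p<\infty$, $\Lambda\ge1$, $0\le\nu\le3$. Suppose that $a,b$ are Lipschitz on $[0,1]$ and
\begin{equation}\label{struct}
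\Lambda^{-1}\le a'(\xi)\le\Lambda,\qquad\Lambda^{-1}\xi^\nu\le b'(\xi)\le\Lambda\xi^\nu\qquad\text{for a.e. }\xi.
\end{equation}
Let \eqref{sys} hold in distributions in $J\times B$, with $\rho\ge0$, $0\le v\le1$, $v\in L^2(J;H^1(B))$ and
\[
g:=1+\rho+|f|+|\dv u|+(1+\rho)^2|u|^2\in L^p(J\times B).
\]
Then $v\in C^{\alpha/2,\alpha}_\loc((T_0,T]\times B)$ for some $\alpha=\alpha(p,\Lambda)\in(0,1)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:scalar} fails for $p=\frac52$. To see this, take $\rho=0$, $u=0$, $b(\xi)=\xi$ and $v=\sin^2\log\log\frac1{|x|^2+T-t}$ near $(T,0)$. The radiative term $b$ cannot be dropped either: if $b$, $\rho$ and $f$ vanish, every function of $t$ alone solves \eqref{sys}.
\end{remark}

We now compare these results with earlier work. Feireisl, Novotn\'y and Sun \cite{FNS} showed that a weak solution with regular initial data stays regular while $\nabla u$ is bounded. Blow-up criteria for strong solutions are given in \cite{BFM,ABC}. These results propagate the regularity of the data, whereas Theorem \ref{thm:main} involves no initial or boundary conditions. Lower bounds such as (H3) were obtained, under other constitutive assumptions, by Mellet and Vasseur \cite{MV}, Baer and Vasseur \cite{BV} and Feireisl \cite{Fei}.

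When $\rho=0$ and $u=0$, \eqref{sys} is a fast diffusion equation, and H\"older continuity follows from intrinsic scaling \cite{DiB}. The Harnack and H\"older estimates known to us for equations with a weight in front of the time derivative assume a doubling structure. Paronetto \cite{Par} and Cho, Fang and Phan \cite{CFP} treat Muckenhoupt weights, and Bonforte and Simonov \cite{BS} treat power weights. A density transported by a Sobolev field has no such structure, and we do not attempt to reduce the oscillation on nested cylinders. The argument has four steps.

\begin{itemize}[leftmargin=*]
\item[-] We prove that $v\in L^2_tH^1_x$ by a Moreau--Yosida regularization, based on the $H^{-1}$ gradient structure of Brezis \cite{Bre}. The convexity argument of Alt and Luckhaus \cite{AL}, combined with \eqref{mass}, then yields a chain rule without commutators.
\item[-] Alternating the pressure estimate of \cite{Lio,FNP} with Moser's iteration \cite{Mos} gives $\theta\in L^\infty_\loc$ and $\rho\in L^r_\loc$ for all $r<2p$.
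\item[-] We bound the increase of $v$ in time. Doubling the time variable, as Otto \cite{Ott} does for $L^1$ contraction, gives an energy inequality for $(v(t,x)-v(s,x))_+^q$ with constants independent of $q$. A third time variable and a logarithmic test function of Moser type gain a factor $\log q$. The use of large $q$ is suggested by the $L^q$ analyticity of symmetric Markov semigroups \cite{Ste}, which holds for any reference measure.
\item[-] We bound the decrease of $v$, which is the direction in which extinction could occur. By the previous step $v$ is almost monotone in time, so suitable time averages of $-\partial_tv$ are positive and satisfy elliptic inequalities. Spatial regularity then follows from time regularity and an elliptic estimate.
\end{itemize}
The estimates in the last two steps are the main new ingredient.

\smallskip
\textbf{Plan of the paper.} Section \ref{sec:UB} contains the renormalization and the upper bound. Theorems \ref{thm:scalar} and \ref{thm:main} are proved in Section \ref{sec:holder}. Two auxiliary lemmas are proved in Appendices \ref{app:energy} and \ref{app:density}. An integral without a specified measure is taken over $B$ with respect to $x$.

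\section{Upper bound of the temperature}\label{sec:UB}

Let $(\rho,u,\theta)$ be a local admissible solution. Define $a,b$ on $[0,\infty)$ by $a(v)=c_v\theta$ and $b(v)=\theta^4$. Then \eqref{sys} holds. Since $v\simeq\theta+\theta^4$, we have
\begin{equation}\label{ab}
a'(\xi)\simeq c_v(1+\xi)^{-3/4},\qquad b'(\xi)\simeq\min\{\xi,1\}^3,
\end{equation}
with constants depending only on $\underline\kappa,\overline\kappa$. In particular $a(\xi)\le C\xi^{1/4}$ and $b(\xi)\le C\xi$. The functions $\rho\theta$, $\theta^4$ and $\mathbb S$ lie in $L^2_\loc$, so
\begin{equation}\label{int0}
v,\,E\in L^2_\loc,\qquad f\in(L^2_tL^{6/5}_x)_\loc.
\end{equation}

\subsection{The renormalized thermal energy equation}

The first lemma is proved in Appendix \ref{app:energy}.

\begin{lemma}\label{lem:energy}
Every local admissible solution satisfies $v\in(L^2_tH^1_x)_\loc$.
\end{lemma}

We state the chain rule for the general system \eqref{sys}, since it is also needed for Theorem \ref{thm:scalar}. Call a time $t$ \emph{good} if $v(t)\in H^1(B)$ and $t$ is a Lebesgue point of $(\rho,v):J\to L^2(B)^2$. Almost every time is good.

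\begin{lemma}[Chain rule]\label{lem:chain}
Let $a,b$ be nondecreasing and Lipschitz on $[0,\infty)$. Let \eqref{sys} hold in $J\times B$, with $\rho,v\ge0$, $v\in L^2_tH^1_x$, $f\in L^2_tL^{6/5}_x$ and $\rho,\rho u,\rho a(v)u,b(v)u\in L^2$.

Let $z\in(H^1\cap L^\infty)(B;\RR^n)$ be independent of time. Let $\Gamma(\xi,z)$ be of class $C^2$ and independent of $\xi$ for large $\xi$, and suppose that $\Gamma(\cdot,z(x))=0$ for $x$ near $\partial B$. For a constant $\xi_0\ge0$ put
\[
\sA(\xi,z)=\int_{\xi_0}^\xi a'(y)\Gamma(y,z)\,dy,\qquad
\sB(\xi,z)=\int_{\xi_0}^\xi b'(y)\Gamma(y,z)\,dy.
\]
Then $\cA(t)=\int\big(\rho\sA(v,z)+\sB(v,z)\big)$ agrees at all good times with an absolutely continuous function, and
\begin{equation}\label{chain}
\cA'+\int\nabla v\cdot\nabla\Gamma=\int\Big(\sum_i\partial_{z_i}\sA\;\rho u\cdot\nabla z_i+b(v)u\cdot\nabla\Gamma+f\Gamma\Big).
\end{equation}
Here $\nabla\Gamma$ is the gradient of $x\mapsto\Gamma(v(t,x),z(x))$.
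\end{lemma}

\begin{proof}
The statement is linear in $\Gamma$. We add and subtract $z_0^2\beta(\xi)$, where $z_0$ is a cutoff and $\beta$ is nondecreasing, eventually constant and steep enough. Thus we may assume that $\Gamma(\cdot,z(x))$ is nondecreasing.

The function $\mathsf P=a\Gamma-\sA=a(\xi_0)\Gamma(\xi_0,z)+\int_{\xi_0}^\xi a\,\partial_\xi\Gamma\,dy$ is $C^1$ and independent of $\xi$ for large $\xi$. Hence $\Gamma(v,z)$ and $\mathsf P(v,z)$ lie in $L^2_tH^1_0$. By \eqref{sys}, $\partial_tE$ and $\partial_t\rho$ lie in $L^2_tH^{-1}$.

Write $D_kF(t)=F(t)-F(t-k)$. Monotonicity gives $\Gamma D_ka(v)\ge D_k\sA$ and $\Gamma D_kb(v)\ge D_k\sB$. Since $\rho(t-k)\ge0$,
\[
\Gamma D_kE\ge\rho(t-k)D_k\sA+a(v)\Gamma D_k\rho+D_k\sB=D_k(\rho\sA+\sB)+\mathsf PD_k\rho.
\]
Integrate in $x$, divide by $k$, and let $k\to0$ from the right and from the left. The two resulting inequalities give
\[
\cA'=\langle\partial_tE,\Gamma\rangle-\langle\partial_t\rho,\mathsf P\rangle\quad\text{in }\mathcal D'(J).
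\]
Now \eqref{chain} follows from \eqref{sys} and the identity $a(v)\nabla\Gamma-\nabla\mathsf P=\sum_i\partial_{z_i}\sA\,\nabla z_i$. Finally, $\cA$ is a continuous functional of $(\rho,v)\in L^2(B)^2$. It is therefore approximately continuous at good times, and there it equals its continuous representative.
\end{proof}

\begin{coro}[Renormalization]\label{cor:renorm}
Let $\beta$ be Lipschitz on $[0,\infty)$ and eventually constant. Put $a_\beta=\int_0^va'\beta\,d\xi$, $b_\beta=\int_0^vb'\beta\,d\xi$ and $v_\beta=\int_0^v\beta\,d\xi$. Every local admissible solution satisfies, in $\mathcal D'(Q)$,
\begin{equation}\label{renorm}
\begin{split}
\partial_t(\rho a_\beta+b_\beta)+\dv\big((\rho a_\beta+b_\beta)u\big)&-\Delta v_\beta+\beta'(v)|\nabla v|^2\\
&=f\beta(v)+\big(b_\beta-b(v)\beta(v)\big)\dv u.
\end{split}
\end{equation}
\end{coro}

\begin{proof}
For smooth $\beta$, apply Lemma \ref{lem:chain} to $\Gamma=\beta(\xi)z$ with $z\in C_c^\infty(B)$, and use $b(v)\nabla\beta(v)=\nabla(b(v)\beta(v)-b_\beta)$. For Lipschitz $\beta$, mollify and recall that $\nabla v=0$ a.e.\ on the preimage of a null set.
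\end{proof}

If $F$ is a renormalizer in the sense of \cite[Definition 2.1]{CMPY}, the choice $\beta(v)=F'(\theta)$ gives the inequality required there, with equality.

\subsection{Statement and proof of the upper bound}

The next lemma is proved in Appendix \ref{app:density}.

\begin{lemma}\label{lem:density}
If a local admissible solution has $\mathbb S\in L^r_\loc$ with $1\le r<2p$, then $\rho\in L^r_\loc$.
\end{lemma}

\begin{theorem}\label{thm:max}
Every local admissible solution satisfies $\theta\in L^\infty_\loc$ and $\rho\in L^r_\loc$ for all $r<2p$.
\end{theorem}

\begin{proof}
Let $W=\max\{v,1\}$ and $n\ge\frac65$. Choose smooth, nondecreasing, eventually constant functions $\beta_j$ with $\beta_j(0)=1$, such that $\beta_j'$ increases a.e.\ to the derivative of $\max\{\xi,1\}^{n-1}$. For $\beta=\beta_j$ we have
\begin{gather*}
a_\beta\le CW^{n-3/4},\qquad v_\beta+b_\beta+b(v)\beta(v)\le CW^n,\\
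|f|\le C\big(W^{1/4}|\nabla u|^2+\rho W^{1/4}|\nabla u|+W|\nabla u|\big).
\end{gather*}
By \eqref{ab}, also $\lim_jb_{\beta_j}\ge c(W^n-1)/n$.

Let $Q'\subset Q''$ be cylinders ending at time $T$, whose parabolic boundaries are at distance $d\le1$. Test \eqref{renorm} with a cutoff, let $j\to\infty$, and apply the embedding $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}$ to $W^{n/2}$. This gives
\begin{equation}\label{moser}
\|W\|^n_{L^{5n/3}(Q')}\le\frac{Cn}{d^2}\iint_{Q''}\Big((1+|\nabla u|^2)W^n+\rho(1+|\nabla u|)W^{n-3/4}\Big)dx\,dt.
\end{equation}

Suppose that $W\in L^N_\loc$ with $N\ge2$; this holds for $N=2$. Then $\theta\in L^{4N}_\loc$, so $\mathbb S\in L^r_\loc$ with $\frac1r=\frac1{4N}+\frac1{2p}$. Lemma \ref{lem:density} gives $\rho\in L^r_\loc$. Take $n=N/p'$, which exceeds $\frac65$. Since
\[
\frac1p+\frac nN=1,\qquad\frac1r+\frac1{2p}+\frac{n-3/4}N=1-\frac1{2N},
\]
the right side of \eqref{moser} is finite. Thus $N$ may be multiplied by $5/(3p')>1$. By induction $W\in L^N_\loc$ for all finite $N$, and $\rho\in L^r_\loc$ for all $r<2p$.

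Now $|\nabla u|^2+\rho^2\in L^{p_1}_\loc$ for $p_1=\frac12(p+\frac52)$, and \eqref{moser} becomes
\[
\|W\|_{L^{5n/3}(Q')}\le(Cnd^{-2})^{1/n}\|W\|_{L^{np_1'}(Q'')}.
\]
We iterate with $n_j=2(5/(3p_1'))^j$ and $d_j=2^{-j}d_0$. The product of the constants converges, so $W\in L^\infty_\loc$.
\end{proof}

\section{H\"older regularity of the temperature}\label{sec:holder}

We now work under the hypotheses of Theorem \ref{thm:scalar} and prove two one-sided estimates. Both hold for a.e.\ $(s,t,x)$ with $T_1<s<t<T$ and $x\in B'$, where $T_1>T_0$ and the ball $B'\Subset B$ are arbitrary.

\begin{proposition}[Heating]\label{prop:up}
There is $\alpha_1=\alpha_1(p,\Lambda)\in(0,1)$ such that
\[
v(t,x)-v(s,x)\le C_*(t-s)^{\alpha_1}.
\]
\end{proposition}

\begin{proposition}[Cooling]\label{prop:down}
There is $\alpha_2=\alpha_2(p,\Lambda)\in(0,1)$ such that
\[
v(s,x)-v(t,x)\le C_*(t-s)^{\alpha_2}.
\]
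\end{proposition}

The proofs use parameters $\sigma$, $K\ge2$ and $q\ge6^8$. They are chosen in this order and depend only on $p,\Lambda$. The time scale $h$ is then taken small. In this section the constants $C,c>0$ depend \emph{only on $\Lambda$}. The constant $C_*$ may also depend on the solution, on $a,b,T_1,B'$ and on $\sigma,K,q$. It does not depend on $h$, on the intermediate scales $H,r$, or on the position of the time interval.

\subsection{Auxiliary lemmas}

The first lemma reduces both propositions to integral bounds.

\begin{lemma}\label{lem:point}
Fix a sign $\pm$ and an exponent $n\ge1$. Suppose that for all $T_1>T_0$ and $B'\Subset B$, all small $h$ and all $t_0\in[T_1,T]$,
\begin{equation}\label{goal}
\iint_{t_0-4h<s<t<t_0-h}\int_{B'}\big(\pm(v(t)-v(s))\big)_+^n\,dx\,ds\,dt\le C_*h^{18}.
\end{equation}
Then, locally, $\pm(v(t,x)-v(s,x))\le C_*(t-s)^{1/(n+8)}$ for a.e.\ $(s,t,x)$ with $s<t$.
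\end{lemma}

\begin{proof}
Call $w=\int\vartheta(t)v(t)\,dt$ an average at scale $h$ if $0\le\vartheta\in C_c^\infty(J)$, $\int\vartheta\,dt=1$ and $|\vartheta|+|\vartheta'|\le C_*h^{-2}$. By \eqref{sys},
\[
\Delta w=-\int(\vartheta'E+\vartheta f)\,dt+\dv\int\vartheta Eu\,dt.
\]
The two integrals have norms at most $C_*h^{-2}$ in $L^{5/2}(B)$ and $L^5(B)$ respectively. Interior $W^{1,5}$ estimates for the Laplacian give
\begin{equation}\label{avg}
\|w\|_{C^{2/5}(B')}\le C_*h^{-2}.
\end{equation}

Let $w_1,w_2$ be averages at scale $h$ supported in $(t_0-4h,t_0-h)$, the first support preceding the second. Put $F=(\pm(w_2-w_1))_+$. Jensen's inequality and \eqref{goal} give $\int_{B'}F^n\le C_*h^{16}$ if the two weights are bounded by $C_*/h$, as they will be below. Suppose $F(x)=d>0$ at a point of a smaller ball. By \eqref{avg}, $F\ge d/2$ on a ball of radius $(dh^2)^{5/2}/C_*$. Hence $d^{n+15/2}h^{15}\le C_*h^{16}$, and
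\begin{equation}\label{avg2}
\pm(w_2-w_1)\le C_*h^{1/(n+8)}\quad\text{locally}.
\end{equation}

Fix $0\le\vartheta_0\in C_c^\infty(1,2)$ with integral $1$. Set $v_h(t)=\int\vartheta_0(\tau)v(t-h\tau)\,d\tau$ and $v^h(s)=\int\vartheta_0(\tau)v(s+h\tau)\,d\tau$. For small $h=(t-s)/4$, the supports in the sequence
\[
\dots,\ v^{h/2}(s),\ v^h(s),\ v_h(t),\ v_{h/2}(t),\ \dots
\]
are ordered, and \eqref{avg2} applies to each consecutive pair at the smaller of its two scales. The two ends of the sequence converge a.e.\ to $v(s)$ and $v(t)$. Summing the geometric series proves the lemma.
\end{proof}

We fix the following notation for Subsections \ref{ssec:up} and \ref{ssec:down}. Let $\psi\in C^\infty(\overline B)$ satisfy $0\le\psi\le2$, with $\psi=0$ on $B'$ and $\psi=2$ near $\partial B$. Let $\phi\in C^\infty(\RR)$ be nondecreasing, with $\phi=0$ on $(-\infty,\frac12]$ and $\phi=1$ on $[1,\infty)$. Put
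\[
0<\sigma\le\sigma_0:=\frac{2p-5}{300(2p-3)},\qquad\delta=h^\sigma,\qquad\eps=\delta^{20},\qquad I=(t_0-h\delta^{-2},t_0).
\]
The left side of \eqref{goal} is continuous in $t_0$, so we may assume that both endpoints of $I$ are good. We translate time so that $t_0=0$, and define
\[
\bar\rho=\fint_I\rho\,dt,\qquad\bar g=\fint_Ig\,dt,\qquad G=1+\fint_I|\nabla v|^2dt,
\]
\[
\cE(\varphi)=\int\big(|\nabla\varphi|^2+h^{-1}(1+\bar\rho)\varphi^2\big).
\]
The symbol $\cO$ denotes a quantity bounded by $C_*h^{-2}\delta^{q-30}$. We always require $\sigma(q-30)\ge21$, so that $|\cO|\le C_*h^{19}$.

Lemma \ref{lem:chain} applies here, and only the values $0\le\xi\le1$ matter. We integrate the term $b(v)u\cdot\nabla\Gamma$ by parts. The right side of \eqref{chain} is then bounded in absolute value by
\begin{equation}\label{rem}
C_*\int\Big(\sqrt g\,|\partial_z\sA||\nabla z|+\big(g+\sqrt g\,|\nabla v|\big)|\Gamma|\Big).
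\end{equation}
The continuity equation shows that $\rho(t)$ is bounded in $L^1$ on compact subsets of $B$, uniformly over good times. It also gives
\begin{equation}\label{drho}
\Big|\int(\rho(t)-\bar\rho)F\Big|\le|I|\int\sqrt{\bar g}\,|\nabla F|\qquad\text{for }F\in H^1_0(B)\text{ and good }t\in\overline I.
\end{equation}
The next lemma says that the source, the drift and the motion of the density are small on $I$.

\begin{lemma}\label{lem:small}
For small $h$ there is a function $k(t)\ge|I|^{-1}$ with $\int_Ik\,dt\le2$ such that, for all compactly supported $\varphi\in H^1(B)\cap L^\infty(B)$,
\begin{align}
&\int g(t)\varphi^2\le\eps^2\int\big(|\nabla\varphi|^2+k(t)\varphi^2\big)&&\text{for a.e. }t\in I,\label{s1}\\
&\Big|\int(\rho(t)-\bar\rho)\varphi^2\Big|\le2\eps|I|\,\cE(\varphi)&&\text{for good }t\in\overline I,\label{s2}\\
&\int\big(\eps G+\eps^{-1}\bar g\big)\varphi^2\le C_*\eps\,\cE(\varphi).\label{s3}
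\end{align}
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality gives $\int g\varphi^2\le C_*\|g\|_p\|\nabla\varphi\|_2^{3/p}\|\varphi\|_2^{2-3/p}$. By Young's inequality, \eqref{s1} holds with
\[
k(t)=|I|^{-1}+C_*\eps^{-5}\|g(t)\|_p^{2p/(2p-3)}.
\]
Since $|I|\le h^{1/2}$, H\"older's inequality yields
\[
\int_Ik\,dt\le1+C_*h^{-100\sigma}|I|^{(2p-5)/(2p-3)}\le1+C_*h^{50\sigma}\le2.
\]
Averaging \eqref{s1} gives $\int\bar g\varphi^2\le\eps^2\cE(\varphi)$. This and \eqref{drho} imply \eqref{s2}. Finally, Lemma \ref{lem:chain} with $\Gamma=\xi\varphi^2$ and $\xi_0=0$, together with \eqref{rem}, gives
\[
\int_I\!\int|\nabla v|^2\varphi^2\,dt\le C\int\big(1+\rho(-|I|)\big)\varphi^2+C_*|I|\int\big(|\nabla\varphi|^2+\bar g\varphi^2\big).
\]
By \eqref{s2} we obtain $\int G\varphi^2\le C_*\cE(\varphi)$, and \eqref{s3} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:up}}\label{ssec:up}

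Take $\sigma=\sigma_0$. For $s<t$ in $\overline I$ put
\begin{gather*}
\Phi=\Phi(t,s)=(v(t)-v(s)-\psi)_+,\qquad\varphi=\Phi^{q/2},\\
m=\bar\rho+v(t)^\nu,\qquad V^2=|\nabla v(t)|^2+|\nabla v(s)|^2.
\end{gather*}
In this subsection $\iint$ denotes integration in $(s,t)$ over $-|I|<s<t<0$. For $h\le H\le2h/\delta$ define
\[
N(H)=\iint e^{s/H}\int m\varphi^2,\qquad
\cM_H=\int\Big(|\nabla\varphi|^2+\Big[V^2+\delta^4\big(k(t)+k(s)\big)+\frac mH\Big]\varphi^2\Big).
\]
Since $k\ge\delta^2/h$, we have $\cE(\varphi)\le\delta^{-6}\cM_H$. Thus \eqref{s1} and \eqref{s2} imply
\begin{equation}\label{small2}
\int\Big(\eps V^2+\frac{g(t)+g(s)}\eps\Big)\varphi^2\le C\delta^{16}\cM_H,\qquad
\Big|\int(\rho(\tau)-\bar\rho)\varphi^2\Big|\le2\delta^{12}h\,\cM_H
\end{equation}
for every good $\tau\in\overline I$.

\smallskip
\textbf{Step 1: two times.} We apply Lemma \ref{lem:chain} in the variable $t$, with $z=(v(s),\psi)$, $\xi_0=0$ and test function $\Gamma_1$. We apply it also in the variable $s$, with $z=(v(t),\psi)$, $\xi_0=1$ and test function $\Gamma_2$. Here
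\[
\Gamma_1=q\Phi^{q-1}+\tfrac12v(t)\Phi^q,\qquad\Gamma_2=-q\Phi^{q-1}-\tfrac12(1-v(s))\Phi^q.
\]
The corresponding functionals $\cA_1(t,s)$ and $\cA_2(t,s)$ vanish when $s=t$. By \eqref{struct}, their integrands are at least $\Phi^{q+3}/C_*$. Separating the sets $\{\Phi\ge\delta\}$ and $\{\Phi<\delta\}$, we find for small $h$
\begin{equation}\label{Abounds}
\delta^4\int\varphi^2\le\cA_i+C_*\delta^q,\qquad\text{while}\qquad0\le\cA_2\le2\Lambda\int\big(\rho(s)+v(t)^\nu\big)\varphi^2.
\end{equation}
Where $\Phi>0$ we have $\nabla v(t)-\nabla v(s)=\nabla\Phi+\nabla\psi$. Therefore
\begin{align*}
&\nabla v(t)\cdot\nabla\Gamma_1+\nabla v(s)\cdot\nabla\Gamma_2-\nabla\psi\cdot\nabla(q\Phi^{q-1})\\
&\qquad\ge\tfrac{4(q-1)}q|\nabla\varphi|^2+\tfrac12V^2\varphi^2-\varphi|\nabla\varphi|\big(|\nabla v(t)|+|\nabla v(s)|\big)
\ge|\nabla\varphi|^2+\tfrac14V^2\varphi^2.
\end{align*}
We integrate the term containing $\nabla\psi$ by parts and count it with the remainders \eqref{rem}. In both equations $|\Gamma_i|+|\partial_z\sA|\le C_*\Phi^{q-1}$. Hence the total remainder is at most
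\[
C_*\int\Big(\eps V^2+\frac{g(t)+g(s)}\eps\Big)\Phi^{q-1}.
\]
We use $\Phi^{q-1}\le\delta^{-1}\varphi^2+\delta^{q-1}$. By \eqref{small2}, the first part contributes at most $C_*\delta^{15}\cM_H$. The second contributes $\cO$ after integration in $(s,t)$.

Multiply both identities by $\exp(s/H-\mathsf k(t)-\mathsf k(s))$, where $\mathsf k(t)=\int_{-|I|}^tk\,d\tau\in[0,2]$. Integrate over $s<t$ and add. Integration by parts in time gives the terms $k(t)\cA_1+k(s)\cA_2$ on the left and $\cA_2/H$ on the right. There is no boundary term on the diagonal. The boundary term at $s=-|I|$ is at most $C_*e^{-1/(2\delta)}=\cO$. By \eqref{Abounds} and \eqref{small2},
\[
\frac{\cA_2}H\le\frac CH\int m\varphi^2+C\delta^{12}\cM_H.
\]
Since $\iint\cM_H$ is finite, its small multiples can be absorbed. We obtain
\begin{equation}\label{two}
\int_Ie^{s/H}\cA_1(0,s)\,ds+\iint e^{s/H}\cM_H\le\frac CHN(H)+\cO.
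\end{equation}

\smallskip
\textbf{Step 2: three times.} Let $h\le H\le h/\delta$, and put $\ell(y)=\phi(y)\phi(2-4y/q)/y$. This function is smooth and supported in $[\frac12,\frac q2]$. Moreover,
\begin{equation}\label{ell}
0\le\ell\le2,\qquad|\ell'|\le C,\qquad\ell^2\le-\ell'\ \text{ on }[1,\infty),\qquad\int_\RR\ell\,dy\ge\log\frac q4.
\end{equation}
For $s<\tau<t$ define
\[
U=v(t)-v(\tau),\qquad y=qU/\Phi,\qquad\Gamma=q\Phi^{q-1}\ell(y),
\]
with $\Gamma=0$ where $\Phi=0$. As a function of $(v(t)-v(s)-\psi,U)\in\RR^2$, $\Gamma$ is homogeneous of degree $q-1$ and smooth away from the origin. So it is $C^2$. We apply Lemma \ref{lem:chain} twice, with $\xi_0=0$ and with the other two times frozen.

First let $\tau$ run from $s$ to $t$. The functional vanishes at $\tau=s$, because $\Gamma=0$ whenever $v(\tau)\le v(s)$. At $\tau=t$ we substitute $\xi=v(t)-y\Phi/q$. Since $\xi\ge v(t)/2$ on the support of $\ell$, the functional is at least $c\log q\int(\rho(t)+v(t)^\nu)\varphi^2$.

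Next let $t$ run from $\tau$ to $0$. The functional vanishes at $t=\tau$, because $\Gamma=0$ whenever $v(t)\le v(\tau)$. At $t=0$ it is at most $2\cA_1(0,s)$, because $0\le\Gamma\le2\Gamma_1$.

Multiply by $e^{s/H}$, integrate in the frozen times, and subtract the second identity from the first. This gives
\begin{equation}\label{three}
\begin{split}
c\log q\iint e^{s/H}\int\big(\rho(t)+v(t)^\nu\big)\varphi^2\le{}&2\int_I|s|e^{s/H}\cA_1(0,s)\,ds\\
&+\iint e^{s/H}\int_s^t\Big(\int\nabla U\cdot\nabla\Gamma+R\Big)d\tau,
\end{split}
\end{equation}
where $R$ collects the two remainders. Again $|\Gamma|+|\partial_z\sA|\le C_*\Phi^{q-1}$, so
\[
|R|\le C_*\int\Big(\eps V^2+\eps|\nabla v(\tau)|^2+\frac{g(t)+g(\tau)}\eps\Big)\big(\delta^{-1}\varphi^2+\delta^{q-1}\big).
\]
The function $\varphi$ does not depend on $\tau$. Hence \eqref{s3}, \eqref{small2} and \eqref{two} show that $R$ contributes to \eqref{three} at most
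\[
C_*|I|\iint e^{s/H}\big(\delta^{15}\cM_H+\delta^{19}\cE(\varphi)\big)+\cO\le C_*\delta^{11}N(H)+\cO.
\]

To estimate the gradient term, put $Z=q\nabla\Phi/\Phi$ and $S=q\nabla U/\Phi$ where $\Phi>0$. Then $\nabla y=S-yZ/q$ and $\Phi^q|Z|^2=4|\nabla\varphi|^2$. We compute
\[
\nabla U\cdot\nabla\Gamma=\Phi^q\Big[\ell'(y)|S|^2+\Big(\frac{q-1}q\ell(y)-\frac yq\ell'(y)\Big)Z\cdot S\Big].
\]
If $y\ge1$, then $\ell'\le0$, and by \eqref{ell} the coefficient of $Z\cdot S$ is bounded by $C|\ell'|^{1/2}$. So the expression is at most $C|\nabla\varphi|^2$. If $0\le y\le1$, then $\Phi(\tau,s)=\Phi-U\ge(1-1/q)\Phi$ and $\nabla U=\nabla\Phi-\nabla\Phi(\tau,s)$. This gives $\Phi^q|S|^2\le C(|\nabla\varphi(t,s)|^2+|\nabla\varphi(\tau,s)|^2)$. In all cases,
\[
\nabla U\cdot\nabla\Gamma\le C\big(|\nabla\varphi(t,s)|^2+|\nabla\varphi(\tau,s)|^2\big).
\]
Each of these two terms is independent of one time variable. Integration in that variable produces a factor at most $|s|$, and $|s|e^{s/H}\le2He^{s/(2H)}$.

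We now bound the right side of \eqref{three} by \eqref{two} with $2H$ in place of $H$. On the left we replace $\rho(t)$ by $\bar\rho$, using \eqref{small2} and \eqref{two}. Since $N(H)\le N(2H)$, the result is
\begin{equation}\label{gain}
N(H)\le\frac C{\log q}N(2H)+\cO,\qquad h\le H\le h/\delta.
\end{equation}

\smallskip
\textbf{Step 3: iteration.} The constant $C$ in \eqref{gain} is independent of $q$. Choose $q$ so that $C/\log q\le2^{-20/\sigma}$. We apply \eqref{gain} $j$ times, where $2^{j-1}\le1/\delta<2^j$. Since $N\le C_*$, this gives $N(h)\le C_*h^{19}$. Also $m\ge\Phi^3$, so
\[
\iint_{-h<s<t<0}\int_{B'}(v(t)-v(s))_+^{q+3}\le C_*h^{19}.
\]
Replacing $h$ by $4h$ gives \eqref{goal} with the sign $+$. Lemma \ref{lem:point} completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:down}}\label{ssec:down}

After shrinking the cylinder, we may assume that Proposition \ref{prop:up} holds in all of $J\times B$. Take $\sigma=\min\{\sigma_0,\alpha_1/100\}$, so that $C_*|I|^{\alpha_1}\le\eps^2$ for small $h$.

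\smallskip
\textbf{Step 1: the monotone envelope.} For $t\in I$ define
\[
\tilde v(t,x)=\operatorname*{ess\,inf}_{s\in I,\ s<t}v(s,x),\qquad\tilde E=\bar\rho\,a(\tilde v)+b(\tilde v).
\]
Both functions are nonincreasing and left-continuous in $t$, and $|v-\tilde v|\le\eps^2$ a.e. For each $x$ we thus have two nonnegative measures on $I$, namely $d\lambda=-d\tilde v$ and $de=-d\tilde E$. For $\omega\in C_c^\infty(I)$ put $\langle\omega\rangle=\int_I\omega'v\,dt$. Then
\begin{equation}\label{approx}
\Big|\langle\omega\rangle-\int\omega\,d\lambda\Big|\le\eps^2\|\omega'\|_{L^1}.
\end{equation}
For $4h\le r\le2Kh/\delta$ define
\begin{gather*}
\omega_r(t)=\phi(2+t/r)\,\phi(-t/h),\qquad X_r=\langle\omega_r\rangle+\eps r/h,\qquad\Phi_r=(X_r-\psi)_+,\\
m_r=\bar\rho+\tilde v(-2r)^\nu+\delta^3,\qquad N(r)=\int m_r\Phi_r^q.
\end{gather*}
The window $\omega_r$ rises on $(-2r,-r)$, equals $1$ on $[-r,-h]$, and falls on $(-h,0)$. Since $X_r<2$, the function $\Phi_r$ has compact support in $B$. By \eqref{approx},
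\begin{equation}\label{mono}
\partial_rX_r\ge\int\partial_r\omega_r\,d\lambda\ge0.
\end{equation}
So $\Phi_r$, $m_r$ and $N(r)$ are nondecreasing in $r$.

Fix $H\in[4h,h/\delta]$. Let $r\in[H,KH]$, and abbreviate
\begin{gather*}
\Phi=\Phi_r,\qquad\varphi=\Phi^{q/2},\qquad m=m_{KH},\qquad\omega_*=\omega_{2KH},\\
e_0=\int_{(-h,0)}|\omega_r'|\,de,\qquad\cM_r=\int\Big(|\nabla\varphi|^2+\Phi^{q-1}e_0+\frac mH\varphi^2\Big).
\end{gather*}
The functions $m$ and $e_0$ do not depend on $r$. By \eqref{struct}, $de\le\Lambda m\,d\lambda$ on $[-2KH,0)$. Also $\omega_r'\le\partial_r\omega_r$ on $(-2r,-r)$. Hence \eqref{mono} gives
\begin{equation}\label{rise}
\int\omega_r'\,de\le\Lambda m\,\partial_rX_r-e_0.
\end{equation}

\smallskip
\textbf{Step 2: an elliptic equation.} Let $\omega\in C_c^\infty(I)$ satisfy $h|\omega'|+h^2|\omega''|\le C_*$. Then $|\nabla\langle\omega\rangle|\le C_*\delta^{-2}\sqrt G$. Let $\Theta\in H^1_0(B)$ satisfy
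\begin{equation}\label{test}
|\Theta|\le C_*\delta^{-4}\Phi^{q-2},\qquad|\nabla\Theta|\le C_*\delta^{-4}\sqrt G\,\Phi^{q-2}.
\end{equation}
We claim that
\begin{equation}\label{ellip}
\Big|\int\nabla\langle\omega\rangle\cdot\nabla\Theta-\int\Theta\Big(\int\omega'\,de\Big)\Big|+\int|\nabla\psi||\nabla\Theta|\le\delta\cM_r+\cO.
\end{equation}
Testing \eqref{sys} with $\omega'(t)\Theta(x)$ gives
\[
\int\nabla\langle\omega\rangle\cdot\nabla\Theta=\int_I\!\int\Big(\omega''E\,\Theta+\omega'(Eu\cdot\nabla\Theta+f\Theta)\Big)dt.
\]
Here $\int_I\omega''\tilde E\,dt=\int\omega'\,de$ and $|E-\tilde E-(\rho-\bar\rho)a(v)|\le\Lambda\eps^2(1+\bar\rho)$. We apply \eqref{drho} with $F=a(v(t))\Theta$. The left side of \eqref{ellip} is then at most
\begin{align*}
&C_*\delta^{-4}\int\Big(\sqrt{\bar g}\,|\nabla\Theta|+\Big[\bar g+\sqrt{\bar gG}+\frac{\eps^2}h(1+\bar\rho)\Big]|\Theta|\Big)\\
&\qquad\le C_*\delta^{-8}\int\Big(\eps G+\frac{\bar g}\eps+\frac\eps h(1+\bar\rho)\Big)\big(\delta^{-2}\varphi^2+\delta^{q-2}\big)\le C_*\delta^{10}\cE(\varphi)+\cO,
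\end{align*}
where the last step uses \eqref{s3}. Since $1+\bar\rho\le\delta^{-3}m$ and $H\le h/\delta$, we have $\cE(\varphi)\le\delta^{-4}\cM_r$. This proves \eqref{ellip}.

\smallskip
\textbf{Step 3: a cutoff that detects sudden cooling.} Define
\[
\varpi_0=1,\qquad\varpi_1(t)=q^{-\frac12\phi(3+t/H)},\qquad\varpi_2(t)=1+e^{t/H},\qquad Y_i=\langle\varpi_i\omega_*\rangle+\delta.
\]
Thus $\varpi_1=1$ for $t\le-3H$, $\varpi_1=q^{-1/2}$ for $t\ge-2H$, and $|\varpi_1'|\le CH^{-1}\varpi_1\log q$. By \eqref{approx}, $Y_i$ differs from $\int\varpi_i\omega_*\,d\lambda+\delta$ by at most $C_*\eps^2$. Consequently,
\begin{equation}\label{Y}
Y_i\ge\int\varpi_i\omega_*\,d\lambda+\frac\delta2,\qquad Y_i\ge\frac{\varpi_i(0)}4Y_0,\qquad Y_2\le2Y_0,\qquad\Phi\le\Phi_{2KH}\le Y_0.
\end{equation}
Let $\chi=1$ where $Y_1/Y_0\le q^{-1/4}$ and $\chi=0$ where $Y_1/Y_0\ge q^{-1/8}$. In between, let $\chi$ interpolate affinely in $\log(Y_1/Y_0)$. This function does not depend on $r$. It satisfies
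\begin{equation}\label{gradchi}
|\nabla\chi|\le\frac8{\log q}\big(|\nabla\log Y_0|+|\nabla\log Y_1|\big)\le C_*\delta^{-3}\sqrt G.
\end{equation}
Let $\zeta$ be either $1$ or $\chi$. Then $q\zeta^2\Phi^{q-1}$ and $\zeta^2\varphi^2/Y_i$ both satisfy \eqref{test}.

Take $\omega=\omega_r$ and $\Theta=q\zeta^2\Phi^{q-1}$ in \eqref{ellip}. With \eqref{rise}, this gives
\begin{equation}\label{cacc}
\int\zeta^2\big(|\nabla\varphi|^2+\Phi^{q-1}e_0\big)\le\Lambda\,\partial_r\!\int m\zeta^2\varphi^2+2\int\varphi^2|\nabla\zeta|^2+\delta\cM_r+\cO.
\end{equation}
For $\zeta=1$ we absorb $\delta\cM_r$ and integrate in $r$ to obtain
\begin{equation}\label{intM}
\int_H^{KH}\cM_r\,dr\le CKN(KH)+\cO.
\end{equation}

Next take $\omega=\varpi_i\omega_*$ and $\Theta=\zeta^2\varphi^2/Y_i$. The rising part of $\omega_*$ has a favourable sign, so $\int\varpi_i\omega_*'\,de\ge-\varpi_i(0)e_0$. By \eqref{Y} and Young's inequality,
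\begin{equation}\label{log}
\begin{split}
\frac12\int\zeta^2\varphi^2|\nabla\log Y_i|^2&+\int\frac{\zeta^2\varphi^2}{Y_i}\Big(\int\varpi_i'\omega_*\,de\Big)\\
&\le2\int|\nabla(\zeta\varphi)|^2+4\int\zeta^2\Phi^{q-1}e_0+\delta\cM_r+\cO.
\end{split}
\end{equation}
We have $\varpi_0'=0$ and $\int\varpi_1'\omega_*\,de\ge-CH^{-1}mY_1\log q$. Thus \eqref{log} with $\zeta=1$ bounds $\int\varphi^2|\nabla\log Y_i|^2$ by $C\cM_r\log q+\cO$ for $i=0,1$. By \eqref{gradchi}, the cutoff has small energy:
\begin{equation}\label{cheap}
\int\varphi^2|\nabla\chi|^2\le\frac C{\log q}\cM_r+\cO.
\end{equation}

\smallskip
\textbf{Step 4: the set $\{\chi>0\}$.} On this set $Y_1\le q^{-1/8}Y_0\le Y_0/6$. Therefore
\[
\frac\delta2+\int_{t<-3H}\omega_*\,d\lambda\le\frac{Y_0}6,\qquad\text{and so}\qquad\int_{t\ge-3H}\omega_*\,d\lambda\ge\frac{Y_0}2.
\]
It follows that $\tilde v(-3H)\ge Y_0/2\ge\delta$. Since $\omega_*=1$ on $[-2KH,-3H)$, also $\tilde v(-2KH)\le2\tilde v(-3H)$. Hence $m\le C(\bar\rho+\tilde v(-3H)^\nu)$.

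By \eqref{struct}, $b(\xi)-b(\xi')\ge c\,\xi^\nu(\xi-\xi')$ whenever $0\le\xi'\le\xi\le1$. So
\[
e([-3H,t))\ge c\,m\,\lambda([-3H,t))\qquad\text{for }-3H<t<0.
\]
Integrating this against $|\omega_*'(t)|\,dt$ over $(-h,0)$ gives $\int_{t\ge-3H}\omega_*\,de\ge c\,mY_0$. Hence
\[
\int\varpi_2'\omega_*\,de\ge\frac cH\,mY_2\qquad\text{on }\{\chi>0\}.
\]
Put $\cN(r)=\int m\chi^2\Phi_r^q$. We use \eqref{log} with $i=2$ and $\zeta=\chi$, and bound its right side by \eqref{cacc} and \eqref{cheap}. This yields
\[
\frac cH\,\cN(r)\le\cN'(r)+\frac C{\log q}\cM_r+\cO,\qquad H\le r\le KH.
\]
Multiply by $e^{-c(r-H)/H}$ and integrate. By \eqref{intM},
\begin{equation}\label{fast}
\cN(H)\le\Big(e^{-c(K-1)}+\frac{CK}{\log q}\Big)N(KH)+\cO.
\end{equation}

\smallskip
\textbf{Step 5: the set $\{\chi<1\}$.} We have $\varpi_1\omega_*\le q^{-1/2}\omega_*+(\omega_*-\omega_H)$. On this set, \eqref{mono} and \eqref{Y} therefore give
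\[
q^{-1/4}Y_0<Y_1\le q^{-1/2}Y_0+X_{2KH}-X_H+2\delta.
\]
If $Y_0\le8q^{1/4}\delta$, then $\Phi_H\le C_*\delta$. Otherwise $X_{2KH}-X_H\ge\frac14q^{-1/4}Y_0$, and so $\Phi_H\le(1-\frac14q^{-1/4})\Phi_{2KH}$. Combining this with \eqref{fast}, we arrive at
\begin{equation}\label{gain2}
N(H)\le\Big(e^{-c(K-1)}+\frac{CK}{\log q}+e^{-q^{3/4}/4}\Big)N(2KH)+\cO,\qquad4h\le H\le h/\delta.
\end{equation}

\smallskip
\textbf{Step 6: iteration.} Choose first $K$ and then $q$ so that the factor in \eqref{gain2} is at most $(2K)^{-21/\sigma}$. Iterate from $H=4h$ until $H$ exceeds $h/\delta$. Since $N\le C_*/h$, we obtain $N(4h)\le C_*h^{19}$. As $m_{4h}\ge\delta^3\ge h$, it follows that $\int_{B'}(X_{4h})_+^q\le C_*h^{18}$. For a.e.\ $s<t$ in $(-4h,-h)$,
\[
v(s)-v(t)\le\int\omega_{4h}\,d\lambda+2\eps^2\le X_{4h}.
\]
So \eqref{goal} holds with the sign $-$, and Lemma \ref{lem:point} completes the proof.\qed

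\subsection{Proofs of Theorems \ref{thm:scalar} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Let $\alpha_0=\min\{\alpha_1,\alpha_2\}$. By Propositions \ref{prop:up} and \ref{prop:down}, $v$ is locally $\alpha_0$-H\"older in time. So the backward averages $v_h$ from the proof of Lemma \ref{lem:point} satisfy $|v-v_h|\le C_*h^{\alpha_0}$ a.e. They are Lipschitz in $t$ up to $t=T$, and they satisfy \eqref{avg}. Hence $v$ has a continuous representative, and
\[
|v(t,x)-v(t,y)|\le C_*\big(h^{\alpha_0}+h^{-2}|x-y|^{2/5}\big).
\]
The choice $h=|x-y|^{1/10}$ proves the theorem with $\alpha=\alpha_0/10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The renormalized equation is Corollary \ref{cor:renorm}. By Lemma \ref{lem:energy} and Theorem \ref{thm:max}, on any local cylinder we have $v\in L^2_tH^1_x$, $0\le v\le L$ for some $L$, and $g\in L^{p_1}$ with $p_1=\frac12(p+\frac52)$. By \eqref{ab}, Theorem \ref{thm:scalar} with $\nu=3$ applies to $v/L$ and the functions $a(L\xi)/L$, $b(L\xi)/L$. Thus $v$ is continuous on $(0,T]\times\Omega$.

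It remains to remove the dependence of the exponent on $L$ and $c_v$. Let $v_0$ be the value of $v$ at a given point, and work in a small cylinder around that point.

If $v_0<1$, then $0\le v\le1$ there. We apply Theorem \ref{thm:scalar} with $\nu=3$, replacing $\rho$ by $c_v\rho$ and $a$ by $a/c_v$.

If $v_0\ge1$, we apply it to $v-v_0+\frac12$ with $\nu=0$. We translate the arguments of $a$ and $b$, multiply $\rho$ by $c_vv_0^{-3/4}$, and divide $a$ by the same constant.

In both cases \eqref{ab} shows that $\Lambda$ depends only on $\underline\kappa,\overline\kappa$. Since $\theta$ is a Lipschitz function of $v$, a finite covering of $\mathcal K$ finishes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:energy}}\label{app:energy}

Let $B=B(x_0,R)\Subset\Omega$ and $\zeta=(1-|x-x_0|^2/R^2)^2$, so that $|\nabla\zeta|\le C\zeta^{1/2}$. Extend $a,b$ as odd functions, and let $\hat a,\hat b$ be their primitives vanishing at $0$. For $z\in H^1_0(B)$ put
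\[
\Pi(z)=\zeta^2\hat a(z/\zeta),\qquad\mathsf e(z)=\zeta\big(\rho\,a(z/\zeta)+b(z/\zeta)\big).
\]
The growth of $a$ and $b$ gives
\[
|\mathsf e(z)|\le C(\rho|z|^{1/4}+|z|),\qquad|\nabla\Pi(z)|\le C|z|^{1/4}(|\nabla z|+|z|).
\]
In particular $\Pi(z)\in W^{1,3/2}_0(B)$, with norm at most $C\|\nabla z\|_2^{5/4}$.

For $\tau>0$ and a.e.\ $t$ define
\[
\Psi(t)=\max_{z\in H^1_0(B)}\int\Big(\zeta E(t)z-\rho(t)\Pi(z)-\zeta^2\hat b(z/\zeta)-\frac\tau2|\nabla z|^2\Big).
\]
The functional is continuous and strongly concave. Its maximizer $z=z_\tau(t)$ is therefore unique and depends continuously on $(\rho(t),E(t))\in L^3\times L^2$, so it is measurable in $t$. Since $\zeta E=\mathsf e(\zeta v)$, the maximizer solves
\begin{equation}\label{EL}
-\tau\Delta z=\mathsf e(\zeta v)-\mathsf e(z).
\end{equation}
Testing with $z$ gives $\tau\|\nabla z\|_2\le C\|E\|_2$. Hence $\mathsf e(z)\in L^2_{t,x}$ and $z\in L^2_t(H^2\cap H^1_0)$. Without the gradient term, the integrand defining $\Psi$ is maximal at $z=\zeta v$. So $0\le\Psi\le\int Ev$. By \eqref{int0}, this bound is integrable in time, and it is independent of $\tau$.

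For $k>0$, use $z(t)$ as a competitor at time $t-k$. This gives
\[
D_k\Psi\le\int\big(\zeta z\,D_kE-\Pi(z)D_k\rho\big).
\]
We have $\zeta z\in L^2_tH^2_0$ and $\Pi(z)\in L^{8/5}_tW^{1,3/2}_0$, while $\rho u\in L^3_{t,x}$. So we may insert \eqref{sys}, divide by $k$ and let $k\to0$. In the sense of distributions,
\[
\Psi'\le\int\Big(v\Delta(\zeta z)+Eu\cdot\nabla(\zeta z)+f\zeta z-\rho u\cdot\nabla\Pi(z)\Big).
\]
By \eqref{EL},
\[
\int\zeta v\,\Delta z=-\|\nabla z\|_2^2-\frac{\mathcal D}\tau,\qquad\mathcal D:=\int(\zeta v-z)\big(\mathsf e(\zeta v)-\mathsf e(z)\big)\ge0.
\]
The remaining terms are handled by the Sobolev and Young inequalities, and we obtain
\[
\Psi'+\frac12\|\nabla z\|_2^2+\frac{\mathcal D}\tau\le C\big(\|v\|_2^2+\|Eu\|_2^2+\|f\|_{6/5}^2+\|\rho u\|_3^{8/3}\big).
\]
Multiply by a time cutoff that vanishes for $t\le T_0/2$ and equals $1$ on $(T_0,T)$, and integrate. It follows that $z_\tau$ is bounded in $L^2(T_0,T;H^1_0)$ and that $\mathcal D\to0$ in $L^1(T_0,T)$ as $\tau\to0$. Since $b$ is strictly increasing, $z_\tau\to\zeta v$ a.e.\ along a subsequence. Hence $\zeta v\in L^2(T_0,T;H^1_0(B))$.\qed

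\section{Proof of Lemma \ref{lem:density}}\label{app:density}

We use two standard results. The first is the renormalization theorem of DiPerna and Lions \cite{DL}. Since $\rho,\nabla u\in L^2_\loc$, it gives
\begin{equation}\label{DL}
\partial_t\rho^s+\dv(\rho^su)=(1-s)\rho^s\dv u
\end{equation}
for every $s\ge1$ with $\rho^s(1+|\nabla u|)\in L^1_\loc$.

The second concerns the Bogovskii operator $\mathcal B$ on a ball \cite[Section III.3]{Gal}. For $1<n<\infty$ it maps the functions of mean zero in $L^n(B)$ boundedly into $W^{1,n}_0(B)$, and $\dv\mathcal BF=F$. Moreover, $\|\mathcal B\dv F\|_n\le C\|F\|_n$ for compactly supported vector fields $F$.

We know that $\rho\in L^3_\loc$. So it is enough to show that $\rho\in L^n_\loc$ with $3\le n\le r$ implies $\rho\in L^{n+\gamma-1}_\loc$. Put
\[
s=n\Big(1-\frac1{2p}\Big),\qquad\frac1l=\frac1{n'}+\frac1{2p}.
\]
Since $n<2p$, we have $s>n-1$ and $l>1$. By \eqref{DL}, $\rho\in(L^\infty_tL^s_x)_\loc$.

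Let $0\le\zeta\in C_c^\infty(B)$ and $w=\zeta\rho^{n-1}$. Then
\[
w\in L^{n'}_{t,x}\cap L^\infty_tL^{s/(n-1)}_x,\qquad\partial_tw+\dv(wu)=:w_1\in L^l_{t,x}.
\]
Let $\vartheta(t)\ge0$ be smooth and vanish for small $t$, and set $\Xi=\mathcal B(w-\fint_Bw)$, extended by zero. Test \eqref{mom} with a spatial mollification of $\vartheta\Xi$. Since $P\ge0$, Fatou's lemma gives, for a.e.\ $t_1<T$,
\begin{align*}
\int_0^{t_1}\!\!\int\vartheta Pw\,dt\le{}&\int_0^{t_1}\!\!\int\vartheta\Big(P\fint_Bw+(\mathbb S-\rho u\otimes u):\nabla\Xi+\rho u\cdot\mathcal B\dv(wu)\Big)dt\\
&-\int_0^{t_1}\!\!\int\rho u\cdot\Big(\vartheta\,\mathcal B\Big(w_1-\fint_Bw_1\Big)+\vartheta'\Xi\Big)dt+\int(\vartheta\rho u\cdot\Xi)(t_1).
\end{align*}
The following bounds justify the passage to the limit and are uniform in $t_1$. In the first line, $P\in L^1$ and $\fint_Bw$ is bounded in time, while the other two terms pair $L^n$ with $L^{n'}$. In the second line we use $\rho u\in L^\infty_tL^s_x$ and the Sobolev embedding. This is possible because
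\[
\frac1s+\frac1l=1+\frac1{n(2p-1)}+\frac1{2p}<\frac43,\qquad\frac1s+\frac{n-1}s=\frac{2p}{2p-1}<\frac43.
\]
Since $Pw\ge\zeta\rho^{n+\gamma-1}$, the lemma follows.\qed

\end{document}
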